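# Stability criterion for superdense gravitating systems with a scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed superdense gravitating systems containing a scalar field and radiation are studied in gauge theories of gravity. For every analytic potential with an isolated zero minimum, an explicit open domain of initial conditions is found. At large $|\beta|$, solutions starting inside it oscillate for all time, while for those starting outside it the field amplitude, in natural units, exceeds any prescribed bound. This gives the exact limiting amplitude threshold and a radiation threshold independent of the potential. For power-law potentials, exactly periodic solutions are obtained for every $\beta<0$.

PACS: 04.20.Jb, 04.50.+h, 98.80.-k

## 1 Introduction

Superdense gravitating systems (SGS) were introduced by Minkevich [1] as oscillating solutions of the generalized cosmological Friedmann equations (GCFE) of gauge theories of gravity [2]. Solutions with a scalar field were computed by Vereshchagin [3] and by Minkevich, Garkun and Vasilevski [4]. Islands of stability were reported in [3]. According to [4], closed SGS are quasi-stationary in an interval of the amplitude $x=4|\beta|V_0$, unstable below it and modulated far above it, and radiation destroys the quasi-stationary regime. These conclusions rest on numerical integration over finite times.

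In general relativity, periodic closed models with a massive field go back to Hawking and Page [5]; rigorous results are given in [6]. For shallow potentials, an island of regular motion [7] and a cyclic solution [8] were found numerically. An application of KAM theory to an oscillating universe was proposed in [9] but not carried out. Invariant tori for open models with a conformally coupled field were constructed in [10]. We know of no proof that scalar field SGS are stable for all time, and of no formula for their stability boundary.

Both are obtained below for large $|\beta|$. The method is Arnold's perpetual adiabatic invariance [11], in the form provided by Moser's twist theorem [12, 13]. The main work is to find the averaged motion globally and to prove that it is non-degenerate.

## 2 Generalized cosmological Friedmann equations

Let $b=-\beta>0$ and $\kappa=8\pi/(3M_p^2)$. With $R$ the scale factor and $H=\dot R/R$, put
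$$Z=1+b(4V-\dot\phi^2),\qquad B=H+\frac{\dot Z}{2Z}.$$
We consider $Z>0$. The GCFE and the matter equations are
$$\frac{k}{R^2}+B^2=\frac{\kappa}{Z}\Big[\rho_r+\tfrac12\dot\phi^2+V+\tfrac b4(4V-\dot\phi^2)^2\Big],\tag{1}$$
$$\dot B+HB=\frac{\kappa}{Z}\Big[V-\dot\phi^2-\rho_r+\tfrac b4(4V-\dot\phi^2)^2\Big],\tag{2}$$
$$\ddot\phi+3H\dot\phi=-dV/d\phi,\qquad \rho_rR^4=\mathrm{const}\ge0.\tag{3}$$
Multiplying (1) and (2) by $Z^2$ and eliminating $\ddot\phi$ gives the form used in [4].

The potential is assumed analytic near zero, with $V=\lambda\phi^q+O(\phi^{q+1})$, where $\lambda>0$ and $q\ge2$ is even. Thus $V=\lambda\Phi^q$ for an analytic function $\Phi=\phi+O(\phi^2)$. Introduce
$$\epsilon=\frac{2\sqrt\kappa}{(4b\lambda)^{1/q}},\qquad \varphi=\frac{2\sqrt\kappa\,\Phi}{\epsilon},\qquad v=\varphi^q=4bV,$$
$$y=\dot\phi\sqrt{\frac bZ},\qquad a=R\sqrt{\frac{\kappa Z}{4b}},\qquad \delta=\frac{\kappa^2\rho_rR^4}{4b}.$$
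Large $|\beta|$ means small $\epsilon$. The factor $\chi=d\Phi/d\phi$ is an analytic function of $\epsilon\varphi$ with $\chi(0)=1$. For $V=\lambda\phi^q$ it is identically 1. In general the variables cover any given bounded range of $\varphi$ once $\epsilon$ is small.

A prime denotes $d/d\eta$, where $d\eta=dt/R$, and letter subscripts denote derivatives. We have $Z=(1+v)/(1+y^2)$. Define
$$u=\frac yZ,\qquad p=a^3u,\qquad e=\frac{2y^2+3y^4+v}{1+v}=1-\frac{1-3y^2}{Z}.\tag{4}$$
Since $u$ increases with $y$, we may regard $e$ as an analytic function of $(\varphi,u)$. Set $E(\varphi,p,a)=a^4e(\varphi,p/a^3)$. Differentiation gives
$$e_u=4y,\qquad e_\varphi=q\varphi^{q-1}/Z^2,\qquad E_a=4a^3(1-1/Z).$$

Let $w=a'$, so that $w/a=RB$. Note that $p$ is a constant multiple of $R^3\dot\phi$, and that $2y^2Z+v+(Z-1)^2=Z^2e$. Eq. (3), the sum of (1) and (2), and Eq. (1) then become
$$\epsilon\varphi'=\chi E_p,\qquad \epsilon p'=-\chi E_\varphi,\qquad a'=w,\qquad w'=\tfrac12E_a-ka,\tag{5}$$
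$$w^2+ka^2=a^4e+\delta.\tag{6}$$
All steps are reversible. System (5) is Hamiltonian, with energy $E-w^2-ka^2=-\delta$ and symplectic form $\epsilon\chi^{-1}dp\wedge d\varphi+2\,da\wedge dw$. The change of variables is the homogeneous version of the passage to the Einstein frame in quadratic Palatini gravity [14].

From (4) and (5),
$$e'=-3\frac wa\,ue_u,\qquad 0\le ue_u\le2e.\tag{7}$$
We exclude the trivial case $e=0$, in which $\phi\equiv0$.

## 3 Curves of constant action for closed models

Let $k=1$. In the fast time $s=\eta/\epsilon$, at $\epsilon=0$, the variables $a,w$ are frozen and the field moves on the curve
$$2y^2+3y^4=e-(1-e)v.\tag{8}$$
For $e\ge1$ we have $y^2\ge1/3$, and $|\varphi|$ grows without bound. For $0<e<1$ the curve is an oval, with $y^2<1/3$ and amplitude $x=\max v=e/(1-e)$.

At $a=1$ the period on the oval is $\int_0^{x^{1/q}}d\varphi/|y|$. Substitute $v=x(1-r)$. Then
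$$\frac1{|y|}=\frac{\sqrt2\,h(er)}{\sqrt{er}},\qquad h(z)=\Big(\frac{1+\sqrt{1+3z}}2\Big)^{1/2}.$$
The period is therefore $c\,T(e)$, where $c=\frac{\sqrt2}{q}\mathrm B(\frac12,\frac1q)$ and
$$T(e)=e^{1/q-1/2}(1-e)^{-1/q}f(e),\tag{9}$$
$$f(e)=\int_0^1\frac{r^{-1/2}(1-r)^{1/q-1}}{\mathrm B(\frac12,\frac1q)}\,h(er)\,dr={}_2F_1\big(-\tfrac14,\tfrac14;\tfrac12+\tfrac1q;-3e\big).$$
Consequently $\oint p\,d\varphi=cI$, with
$$I=a^3N(e),\qquad N(e)=\int_0^eT(z)\,dz,\qquad N_1=N(1)<\infty.\tag{10}$$
Describing an oscillating field by its period averages and its action is standard [15].

Put
$$\nu=\frac{eT}{N},\qquad \psi=eN^{-4/3}\Big(1-\frac3{2\nu}\Big).$$

**Lemma 1.** *On $(0,1)$ the function $\nu$ increases strictly from $\frac12+\frac1q$ to $\infty$. If $e_c$ is the root of $\nu=3/2$, then $\psi<0$ on $(0,e_c)$, $\psi(e_c)=0$, and $\psi_e>0$ on $[e_c,1)$.*

*Proof.* Write $\partial=e\,d/de$ and $\theta=\partial\ln T$. The function $zh_z/h=\frac14[1-(1+3z)^{-1/2}]$ is increasing, with values in $[0,\frac18]$ for $0\le z\le1$. Hence $0\le\partial\ln f\le\frac18$, and Hölder's inequality gives $\partial^2\ln f\ge0$. With $Y=x/q$, formula (9) yields
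$$\theta\le Y+\tfrac18,\qquad \partial\theta\ge Y(1+2Y)>0.$$
In particular,
$$\partial\theta\ge(\theta-\tfrac18)(2\theta+\tfrac34)>2\theta^2\quad\text{if }\theta\ge\tfrac12.\tag{11}$$

Since $\theta$ increases, $1/\nu=\int_0^1T(er)\,dr/T(e)$ has negative derivative. Thus $\partial\nu=\nu(1+\theta-\nu)>0$. The limits of $\nu$ follow from (9).

Next,
$$\partial\psi=\frac{3e}{2\nu}N^{-4/3}\Delta,\qquad \Delta=\theta+\nu-\tfrac89\nu^2.$$
At $e_c$ we have $\Delta=1+\theta-\nu>0$. At a first zero of $\Delta$ beyond $e_c$ we would have $\theta=\frac89\nu^2-\nu>\frac12$. Then (11) would give
$$\partial\Delta>2\theta^2-\big(\tfrac{16}9\nu-1\big)\nu(1+\theta-\nu)=\tfrac\nu9\big[8(\nu-1)^2+1\big]>0.$$
This is impossible at a first zero. ∎

For fixed $\delta$, Eq. (6) makes $e$ and $I$ functions of $(a,w)$. We consider them on the region $\Sigma_\delta$ where $a>0$ and $0<e<1$. For $\delta<1/4$ define
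$$a_+^2=\frac{1+\sqrt{1-4\delta}}2,\qquad I_+=a_+^3N_1,\qquad D_\delta=\{(a,w)\in\Sigma_\delta:\ a>a_+,\ I<I_+\}.$$
For $\delta\ge1/4$ let $D_\delta$ be empty.

**Lemma 2.** *For $\delta<1/4$, the set $D_\delta$ is a disc filled by regular nested ovals $I=\mathrm{const}\in(I_-,I_+)$ around one non-degenerate minimum $I=I_-$. For every $\delta\ge0$, each level curve of $I$ outside $D_\delta$ is a regular arc with $e\to1$ at both ends.*

*Proof.* Let $e=g(n)$ be the inverse of $n=N(e)$. A level curve is given by
$$w^2=Q(a,I):=a^4g(I/a^3)-a^2+\delta,\qquad a>a_*:=(I/N_1)^{1/3}.$$
The function $\Gamma=1+Q/a^2$ satisfies
$$\tfrac12a^3\Gamma_a=I^{4/3}\psi(e)-\delta.\tag{12}$$
Along the curve $e$ decreases as $a$ grows. By Lemma 1, $\Gamma$ has at most one critical point, and this is a non-degenerate maximum. Also $\Gamma\to0$ as $a\to\infty$, because $g(n)=O(n)$. So the set $\{Q\ge0\}$ is a bounded interval, possibly a point. If it extends to $a_*$, its right end is a simple zero of $Q$, and the curve is an arc of the stated kind.

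Otherwise the interval has a left end $a_1>a_*$, and $\Gamma$ increases on $(a_*,a_1)$. Hence $a_*^4-a_*^2+\delta<0$, which requires $\delta<1/4$ and $a_*<a_+$. The latter means $I<I_+$. Since $Q(a_1)=0$ and $g<1$, we also have $a_1^4-a_1^2+\delta>0$, so $a_1>a_+$. The curve thus lies in $D_\delta$.

Conversely, if $I<I_+$ then $a_+>a_*$ and $Q(a_+)<0$. A level curve through a point of $D_\delta$ therefore cannot extend to $a_*$.

Finally, $\max_{a\ge a_+}\Gamma$ increases with $I$, since $Q_I=ag_n>0$. As $I\to0$ it tends to $\delta/a_+^2<1$. At $I=I_+$ it exceeds 1, because $\Gamma(a_+)=1$ and $\Gamma_a(a_+)=2(a_+^4-\delta)/a_+^3>0$. It equals 1 at a unique value $I_-$. There the curve reduces to a point at which $Q_{aa}<0$, so $I$ has a non-degenerate minimum. ∎

The area inside an oval is
$$J(I)=2\int_{a_1}^{a_2}\sqrt Q\,da,$$
where $a_1<a_2$ are the turning points. They are simple zeros of $Q$, so $J$ is analytic on $(I_-,I_+)$.

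**Lemma 3.** *For every even $q\ge2$ and every $\delta\in[0,1/4)$, the zeros of $J_{II}$ in $(I_-,I_+)$ are isolated.*

*Proof.* It suffices to show that $J$ is not an affine function.

*Case $q=2$.* With $\sigma=\sqrt{1-e}$ we have $n=2\int_\sigma^1f(1-r^2)\,dr$. This is analytic in $\sigma\in[-1,1]$, with negative derivative. So $g=1-\sigma^2$ continues analytically to $[0,2N_1]$, decreasing from 1 to 0 on $[N_1,2N_1]$. We use this to continue $J$ to all $I\ge I_+$.

For such $I$ we have $a_*\ge a_+$ and $Q(a_*)\ge0$. By (12), $Q$ has exactly one zero $a_2>a_*$, and it is simple. Now consider the interval
$$\max\{a_+,(I/2N_1)^{1/3}\}\le a\le a_*.$$
At its left end $Q\le0$, and throughout it $g_n\le0$. At any zero of $Q$ in this interval,
$$Q_a=4a^3g-2a-3Ig_n\ge2a-4\delta/a>0,$$
because $a^2>\frac12>2\delta$. So there is exactly one such zero $a_1$, and it is simple. At $I=I_+$ it equals $a_+$ and continues the left turning point.

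Thus $J$ is analytic on $(I_-,\infty)$. As $I\to\infty$ we have $Q=aI(1+o(1))-a^2+\delta$ uniformly on $I/4\le a\le I/2$. Hence $J$ grows at least like $I^2$ and is not affine.

*Case $q\ge4$.* By (9), as $n\to N_1$,
$$g_n\to0,\qquad g_{nn}=-T_e/T^3\sim-\mathrm{const}\cdot(N_1-n)^{-\gamma},\qquad \gamma=\frac{q-2}{q-1}>\frac12,$$
with a positive constant. Let $I\uparrow I_+$, so that $a_1\to a_+$. Near $(a_+,I_+)$ both $U=4a^3g-2a$ and $Q_a=U-3Ig_n$ are positive and bounded away from zero.

Split the integral $J_I=\int ag_nQ^{-1/2}da$ at the point near $a_+$ where $Q$ equals a small fixed number $Q_1$. The part to the right is analytic at $I_+$. The part to the left is
$$\int_0^{Q_1}\frac{ag_n}{Q_a}\,\frac{dQ}{\sqrt Q}.$$
At fixed $Q$ we have $a_I=-ag_n/Q_a$ and $n_I=U/(a^3Q_a)$. Therefore
$$\frac{\partial}{\partial I}\Big|_Q\frac{ag_n}{Q_a}=\frac{U^2}{a^2Q_a^3}\,g_{nn}+O(1).$$
The derivatives $n_I$ and $n_Q$ are bounded, so $N_1-n\le C(Q+I_+-I)$. With positive constants $C_1,C_2$ it follows that
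$$J_{II}\le C_1-C_2\int_0^{Q_1}\frac{dQ}{(Q+I_+-I)^\gamma\sqrt Q}\longrightarrow-\infty.\qquad∎$$

## 4 Analysis of solutions for scalar field SGS

A phase point is $P=(\varphi,y,a,w)$ with $a>0$ and $e>0$. Eq. (6) determines its $\delta$, which is assumed non-negative. For closed models let $\mathcal D$ be the set of phase points satisfying
$$e<1,\qquad \delta<\tfrac14,\qquad a>a_+,\qquad a^3N(e)<a_+^3N_1.\tag{13}$$
This set is open in the phase space and does not depend on $\beta$. It depends on the potential only through $q$.

**Theorem.** The following statements hold for the potentials of Section 2.

1. *Flat and open models.* For any $\beta<0$, no solution with $k\le0$ stays in a compact part of the phase space for all time.

2. *Stability inside $\mathcal D$.* Let $K\subset\mathcal D$ be compact and $\mu>0$. For all sufficiently large $|\beta|$, every solution starting in $K$ exists for $-\infty<t<\infty$, stays in a compact subset of $\mathcal D$, and satisfies $|I(t)-I(0)|<\mu$. Both $\phi$ and $H$ change sign infinitely often. The solution is confined by invariant tori carrying two-frequency quasi-periodic motion.

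3. *Instability outside $\mathcal D$.* Let $K$ be a compact set of phase points of closed models, disjoint from $\mathcal D$, and let $M>0$. There is a constant $C$ such that, for all sufficiently large $|\beta|$, every solution starting in $K$ reaches $4|\beta|V>M$ within a time $C\sqrt{|\beta|}\,M_p$.

4. *Amplitude threshold.* Let $\rho_r=0$ and, initially, $H=\dot\phi=0$ and $4|\beta|V=x$. These data lie in $\mathcal D$ if and only if $x>x_{\min}=e_m/(1-e_m)$, where $e_m$ is the unique root in $(0,1)$ of
$$N(e)=N_1e^{3/2}.\tag{14}$$
There is no upper threshold. At $x_c=e_c/(1-e_c)$ the modulation of the amplitude tends to zero as $|\beta|\to\infty$, uniformly in time.

5. *Radiation threshold.* The set $\mathcal D$ contains data with a given amount of radiation if and only if
$$\rho_rR^4<|\beta|\,\big(3M_p^2/8\pi\big)^2.\tag{15}$$

6. *Stable periodic SGS.* For each fixed $\delta<1/4$ and all sufficiently large $|\beta|$, there is a periodic closed solution that is orbitally Lyapunov stable among solutions with the same $\delta$.

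7. *Periodic SGS at every $\beta$.* Let $V=\lambda\phi^q$. For every $\beta<0$ and every amount of radiation satisfying (15), there is a periodic closed solution for which the period of $R$ and $H$ is exactly half that of $\phi$.

**Proof of 1.** By (6), $w^2\ge a^4e>0$. Reversing time if necessary, take $w>0$. By (7), $a^6e$ does not decrease, so $w\ge\mathrm{const}/a$ with a positive constant. On a compact set $t$ and $\eta$ are comparable, and therefore $a$ cannot stay bounded. ∎

**The return map.** Fix $\delta$ and take the section $\varphi=0$, $y>0$, with coordinates $(a,w)\in\Sigma_\delta$. The frozen ovals cross it transversally. On compact subsets of $\Sigma_\delta$ the return map $F$ is therefore defined for small $\epsilon$ and analytic in $(a,w,\delta,\epsilon)$. It is the identity at $\epsilon=0$. Since (5) is Hamiltonian, $F$ preserves $da\wedge dw$.

For the frozen motion, the function $A(E,a)=\oint p\,d\varphi$ satisfies
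$$\oint ds=A_E,\qquad \oint E_a\,ds=-A_a.$$
Moreover, $cI(a,w)=A(w^2+a^2-\delta,a)$. Integrating $a_s=\epsilon w$ and $w_s=\epsilon(\frac12E_a-a)$ over one oscillation gives
$$F(a,w)=(a,w)+\tfrac12c\epsilon\,(I_w,-I_a)+O(\epsilon^2).\tag{16}$$
The remainder is $O(\epsilon^2)$ together with its derivatives in $(a,w)$.

In $D_\delta$ use the area $J$ and the conjugate angle $\vartheta$ (mod 1). The flow with Hamiltonian $I$ has period $J_I$, so (16) becomes
$$\vartheta\mapsto\vartheta+\epsilon\alpha(J)+O(\epsilon^2),\qquad J\mapsto J+O(\epsilon^2),\qquad \alpha=\frac{c}{2J_I}.\tag{17}$$

We use two theorems of Moser ([12]; [13], §§32–34).

*Small twist theorem.* Let $\alpha$ be smooth, with $\alpha_J\ne0$ on a closed interval. There are $l$ and $\mu_0>0$, independent of $\epsilon\in(0,1]$, with the following property. Consider a map of the annulus
$$\vartheta\mapsto\vartheta+\epsilon(\alpha+f_1),\qquad J\mapsto J+\epsilon f_2,\qquad \|f_1\|_{C^l},\ \|f_2\|_{C^l}<\mu_0,$$
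for which every closed curve encircling the annulus meets its image. Then the map has an invariant curve encircling the annulus, on which it is conjugate to an irrational rotation.

*Stability theorem.* An elliptic fixed point of an analytic area-preserving map is stable if, for some $j$, its multiplier is not a root of unity of order at most $2j+2$ and one of its first $j$ nonlinear Birkhoff coefficients is nonzero.

**Proof of 2.** Take $P_0\in K$, with values $I_0$ and $\delta_0$. By Lemma 3 there is a closed annulus in $D_{\delta_0}$ on which $\alpha_J\ne0$ and $I_0<I<I_0+\mu/4$. If $I_0>I_-$, choose also such an annulus with $I_0-\mu/4<I<I_0$.

Keep the coordinates $(J,\vartheta)$ belonging to $\delta_0$. For nearby $\delta$ the remainders in (17) are $O(\epsilon^2+\epsilon|\delta-\delta_0|)$. The intersection property holds because $F$ preserves area and is defined on the whole enclosed disc. So for small $\epsilon$ and $|\delta-\delta_0|$ each annulus contains an invariant curve.

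The interior of such a curve is mapped onto itself. Hence the region between the two curves, or inside the only one, is invariant under $F$ and $F^{-1}$. The flow sweeps these curves into the stated tori.

A solution starting near $P_0$ reaches the section in this region after a bounded fast time. All its earlier and later intersections with the section remain there. Between intersections $a$, $w$, $e$ and $I$ change by $O(\epsilon)$. This proves confinement and the bound on $I$. The return times in $t$ have a positive lower bound, so the solution exists for all $t$.

During each oscillation $R^2\propto a^2(1+y^2)/(1+v)$ changes, between the moments $y=0$ and $\varphi=0$, by a factor bounded away from 1. Thus $H$ keeps changing sign. Finitely many neighbourhoods of points $P_0$ cover $K$, which completes the proof. ∎

**Proof of 3.** Take $P_0\in K$. If $e\ge1$, the frozen motion reaches $v>M$ in a finite fast time. By continuity this remains true for nearby data and small $\epsilon$.

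If $e<1$, Lemma 2 shows that the flow with Hamiltonian $I$ reaches a point with $e/(1-e)>M+1$ in a finite time. It does so along a compact arc in $\Sigma_\delta$. By (16), the iterates of $F$ are Euler approximations to this flow. Over $O(1/\epsilon)$ steps their error is $O(\epsilon+|P-P_0|)$, by the discrete Gronwall inequality. So $v$ exceeds $M$ during the next oscillation.

In both cases the elapsed $\eta$ is bounded and $R=O(\sqrt{b/\kappa})$, which gives the time estimate. A finite cover of $K$ makes the constants uniform. ∎

**Proof of 4 and 5.** For the data of item 4 we have $w=0$, $e=x/(1+x)$ and $a^2=1/e>a_+^2=1$. Hence $I=N(e)e^{-3/2}$, whose logarithmic derivative is $\nu-\frac32$. By Lemma 1, this function decreases from $+\infty$ on $(0,e_c)$ and increases to $N_1$ on $(e_c,1)$. So $I<N_1$ exactly when $e>e_m$.

The value $e_c$ corresponds to the minimum $I_-$. There item 2, with $\mu$ arbitrarily small, keeps $e$ close to $e_c$ for all time. Item 5 follows from Lemma 2, because (15) is the inequality $\delta<1/4$. ∎

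**Proof of 6.** Apply the implicit function theorem to $(F-\mathrm{id})/\epsilon$. It gives a fixed point within $O(\epsilon)$ of the non-degenerate minimum of $I$.

Near this minimum take analytic Birkhoff coordinates $\zeta$ for the Hamiltonian $I$, with $J=\pi|\zeta|^2$. Then
$$F(\zeta)=\zeta\exp\big(2\pi i\epsilon\alpha(J)\big)+O(\epsilon^2),\qquad \alpha(0)\ne0.$$
By Lemma 3, the coefficient of $J^j$ in the Taylor series of $\alpha$ is nonzero for some $j\ge1$. For small $\epsilon$ the fixed point is elliptic and has no resonances up to order $2j+2$.

In reducing $F$ to normal form through order $2j+1$, the divisors are of exact order $\epsilon$, while the terms to be removed are $O(\epsilon^2)$. Each change of variables is thus $O(\epsilon)$-close to the identity and alters $F$ by $O(\epsilon^2)$. The $j$-th Birkhoff coefficient remains a nonzero multiple of $\epsilon$, up to $O(\epsilon^2)$. The stability theorem applies. ∎

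**Proof of 7.** We shoot between two symmetric points, an idea used in general relativity in [5, 6]. Now $\chi=1$ and $\epsilon>0$ is arbitrary. For $x>0$ start from
$$\varphi=x^{1/q},\qquad y=w=0,\qquad e=\frac{x}{1+x},\qquad a^2=\frac{1+\sqrt{1-4\delta e}}{2e}>a_+^2.$$
Then $w'=a(2a^2e-1)>0$. Follow the solution as long as $\varphi>0$ and $w>0$.

During this phase $y<0$ and $e$ decreases, so $y^2<1/3$. Also $w\le a^2\sqrt e$ by (6). In the time $d\tau=a\,d\eta$,
$$\varphi_\tau=\frac{4y}\epsilon,\qquad u_\tau=-\frac{3w}{a^2}\,u-\frac{e_\varphi}\epsilon,\qquad 0\le\frac{a_\tau}a\le1.$$
So there is no blow-up at finite $\tau$.

*The phase ends.* Suppose it does not. Then $\varphi$ converges and $y_\tau$ is bounded, so $y\to0$. The equation for $u$ then forces $\varphi\to0$. The positive function $\xi=-u/\varphi$ satisfies
$$\xi_\tau=\frac{4Z}\epsilon\xi^2+\frac{q\varphi^{q-2}}{\epsilon Z^2}-\frac{3w}{a^2}\xi.$$
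At late times $Z\to1$ and $w/a^2\le\sqrt e\le2\varphi(\xi+\varphi^{q/2-1})$. Hence $\xi_\tau\ge\xi^2/\epsilon$, and $\xi$ blows up in finite time. This is a contradiction.

Let $S_1$ be the set of $x$ for which the phase ends with $w=0$, $\varphi>0$. Let $S_2$ be the set for which it ends with $\varphi=0$, $w>0$.

*Both sets are open.* For $S_2$ this follows from $\varphi'<0$ at the end point. For $S_1$ it suffices to exclude $w=w'=0$ there. At such a point $e'=0$, so by (8) $y^2$ has positive derivative. Then $Z=(1-3y^2)/(1-e)$ has negative derivative, and $w''=2a^3Z'/Z^2<0$. This would make $w$ negative just before the end, which is impossible.

*Small $x$ belong to $S_1$.* Rescale
$$\varphi=x^{1/q}\tilde\varphi,\quad y=x^{1/2}\tilde y,\quad a=x^{-1/2}\tilde a,\quad w=\epsilon x^{1/q-1/2}\tilde w,\quad \eta=\epsilon x^{1/q}\tilde\eta.$$
As $x\to0$, the system tends to $\tilde a=1$, $2\tilde y^2+\tilde\varphi^q=1$, and
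$$\tilde\varphi_{\tilde\eta}=4\tilde y,\qquad \tilde y_{\tilde\eta}=-q\tilde\varphi^{q-1},\qquad \tilde w_{\tilde\eta}=\tilde\varphi^q-4\tilde y^2.$$
In this limit $(\tilde w+\tilde\varphi\tilde y)_{\tilde\eta}=(1-q)\tilde\varphi^q$. So $\tilde w<0$ at the first zero of $\tilde\varphi$. For small $x$, therefore, $w$ vanishes before $\varphi$ does.

*Large $x$ belong to $S_2$.* While $v\ge x/2$, the quantity $1/Z$ is uniformly small. Since $2a_+^2>1$,
$$w'=a\big[2a^2(1-1/Z)-1\big]\ge c_1a,$$
with $c_1>0$ independent of large $x$. So the phase does not end during this stage, and $a\ge a_+\cosh(\sqrt{c_1}\,\eta)$.

Because $|\varphi_\tau|\le4/\epsilon$, the duration of the stage in $\tau$ tends to infinity with $x$. As $\tau\le a\eta$, so does the value of $a$ at its end. There $e\ge\frac12$, so $a^2e$ is arbitrarily large.

Afterwards, by (7),
$$\frac{d\ln(a^2e)}{d\ln a}=2-\frac{3ue_u}{e}\ge-4.$$
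This derivative is negative only when $v<4y^2+3y^4<5y^2$. At such moments $\varphi<2$ and $e<8y^2$, whence $|d\ln a/d\varphi|\le\epsilon\sqrt e/(4|y|)<\epsilon$. Since $\varphi$ is monotone, $\ln(a^2e)$ loses at most $8\epsilon$ in total. For large $x$ we thus have $a^2e>1$ up to the end of the phase, and (6) gives $w>0$ there.

*Conclusion.* The half-line $x>0$ is connected, so some $x$ lies in neither set. Its phase ends with $\varphi=w=0$, at a time $\eta_0$. The system is invariant under time reversal, with or without the change $\phi\to-\phi$. Reflection at the two end points gives a solution of period $4\eta_0$.

The function $R^2\propto a^2(1+y^2)/(1+v)$ has period $2\eta_0$. It attains its minimum only at the turning points of the field, so this is its least period. ∎

For $V=\frac12m^2\phi^2$, evaluating (9) and (10) by hand with Simpson's rule gives
$$N_1\approx2.18,\qquad x_{\min}\approx0.34,\qquad x_c\approx2.6.$$
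These decimals are not used in the proofs. A rigorous bound follows from $1\le f\le\sqrt{3/2}$. It gives $N(e)\ge e$ and $N_1\le\sqrt6$, so (14) implies $x_{\min}\ge1/5$.

The value $x_c$ lies in the interval $1.5\le x\le4.5$ found in [4] at $|\beta|=10^{14}M_p^{-4}$. The interval $0.12\le x\le2.0$ found there at $|\beta|=10^{20}M_p^{-4}$ is not the limiting region of stability: that region begins higher and has no upper end. A possible reason for the difference is that one modulation takes of order $1/\epsilon$ field oscillations, and $\epsilon\approx4\cdot10^{-4}$ in that example. Items 2, 5 and 6 also show that radiation does not by itself destroy the stable regime until the bound (15) is reached.

We end with the limits of these results. Items 2, 3 and 6 require $|\beta|$ to exceed a value that depends on the data and has not been estimated here; items 1 and 7 hold for all $\beta<0$. Item 3 does not determine the later fate of a solution. Stability refers to the classical homogeneous isotropic equations, so spatial perturbations and particle production are not covered.
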